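\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{mainthm}{Theorem}
\newtheorem{Question}{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Int}{int}

\begin{document}

\title[Non-premaximal transitive sets]{Transitive hyperbolic sets with no\\ locally maximal extension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Katok and Hasselblatt asked whether hyperbolic sets can be enlarged to locally maximal ones. Counterexamples that are both robust and transitive were known on particular manifolds. We show that they exist on every closed manifold of dimension at least three, with every index, and also in the volume preserving and symplectic settings. This answers a question of da Luz.

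We then determine when such sets occur. For a $C^1$-generic diffeomorphism of a three-manifold, they occur if and only if some transitive hyperbolic set of positive topological dimension lies in a non-hyperbolic homoclinic class. In higher dimensions the corresponding criterion holds for saddles of codimension one, and we show that it fails for every other index.
\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a diffeomorphism of a closed manifold $M$ of dimension $d$. A compact invariant set $\Lambda$ is \emph{hyperbolic} if there is an invariant splitting $T_\Lambda M=E^s\oplus E^u$ into a uniformly contracted and a uniformly expanded bundle. We call $\dim E^s$ the \emph{index}. Such a set has a continuation $\Lambda_g$ for every $g$ that is $C^1$-close to $f$. Much of the theory founded by Anosov and Smale, starting with the spectral decomposition, needs one more hypothesis.

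\begin{definition}
A hyperbolic set $\Delta$ is \emph{locally maximal} if $\Delta=\bigcap_{n\in\Z}f^n(V)$ for some neighborhood $V$ of $\Delta$. A hyperbolic set $\Lambda$ is \emph{premaximal} if it lies in a locally maximal hyperbolic set. It is \emph{robustly non-premaximal} if $\Lambda_g$ fails to be premaximal for every $g$ in a $C^1$-neighborhood of $f$.
\end{definition}

The following question goes back to Alekseev and appears in \cite[p.~272]{KH}.

\begin{Question}
Is every hyperbolic set premaximal, and can the locally maximal set be found in any given neighborhood of it?
\end{Question}

The answer is positive for zero-dimensional sets (Anosov \cite{A}) and for transitive sets on surfaces (da Luz \cite{dL}). Crovisier \cite{C} found the first non-premaximal set, in $\T^4$. Fisher \cite{Fi} gave robust non-transitive examples on all manifolds of dimension at least two, as well as transitive and volume preserving examples in dimension four. Da Luz \cite{dL} obtained a robust transitive example in $\T^3$ from Ma\~n\'e's deformation \cite{M} of an Anosov automorphism. For flows see \cite{FPT}. The first of the next two questions is asked in \cite{dL}.

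\begin{Question}\label{q2}
Do robust transitive examples exist on arbitrary manifolds?
\end{Question}

\begin{Question}\label{q3}
Which diffeomorphisms have a transitive hyperbolic set that is not premaximal?
\end{Question}

For a hyperbolic periodic saddle $p$, let $H(p)$ be its homoclinic class, and let $\cH(p)$ be the family of transitive hyperbolic sets containing $p$. The dimension of a compact set always means its topological dimension. In Section~\ref{s:tang} we show that positive dimension, which is necessary by Anosov's theorem, becomes sufficient near a tangency.

\begin{mainthm}\label{main1}
Let $1\le r\le\infty$ and $f\in\Diff^r(M)$. Suppose that a saddle $p$ has a homoclinic tangency and that $K\in\cH(p)$ has positive dimension. Then there is $g$ arbitrarily $C^r$-close to $f$, and equal to $f$ near $K$, for which $K$ lies in a robustly non-premaximal transitive hyperbolic set. This set can be taken topologically mixing if $p$ is fixed. If $r=\infty$ and $f$ preserves a volume form or a symplectic form, then $g$ can be chosen to preserve it.
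\end{mainthm}

Section~\ref{s:plykin} describes a version of Plykin's attractor. We use it in Section~\ref{s:all} to answer Question~\ref{q2}.

\begin{mainthm}\label{main2}
Let $d\ge3$ and $1\le s\le d-1$. Every $f\in\Diff^\infty(M)$ is a $C^0$-limit of $C^\infty$ diffeomorphisms $g$, isotopic to $f$, that have a robustly non-premaximal transitive hyperbolic set of index $s$. If $f$ preserves a volume form, or a symplectic form and $s=d/2$, then $g$ can be chosen to preserve it. If $f$ is the identity, the set can be taken topologically mixing.
\end{mainthm}

The bound $d\ge3$ is optimal by \cite{dL}. Section~\ref{s:gen} addresses Question~\ref{q3}. An \emph{unstable continuum} of a hyperbolic set is a compact connected subset, not reduced to a point, that lies in one local unstable manifold. Stable continua are defined in the same way.

\begin{mainthm}\label{main3}
For $f$ in a residual subset of $\Diff^1(M)$, every saddle $p$ has the following properties.
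\begin{enumerate}
\item Suppose that a member of $\cH(p)$ contains an unstable continuum. Then either some member of $\cH(p)$ is robustly non-premaximal, or $H(p)$ has a dominated splitting $E^{cs}\oplus E^{cu}$ in which $\dim E^{cs}$ is the index of $p$ and $E^{cu}$ is uniformly expanded.
\item If $p$ has index $1$ or $d-1$, the following are equivalent:
\begin{enumerate}
\item every member of $\cH(p)$ is premaximal;
\item no member of $\cH(p)$ is robustly non-premaximal;
\item $H(p)$ is hyperbolic, or every member of $\cH(p)$ is zero-dimensional.
\end{enumerate}
\end{enumerate}
\end{mainthm}

Every transitive hyperbolic set other than a sink or a source lies in a member of some $\cH(p)$ (Lemma~\ref{l:thick}). So part (2) settles Question~\ref{q3} for generic diffeomorphisms of three-manifolds. One would like to remove the condition on the index. In Section~\ref{s:ex} we prove that this is impossible for each of the remaining indices.

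\begin{mainthm}\label{main4}
Let $2\le s\le d-2$. There is a non-empty open subset of $\Diff^1(M)$ whose elements have a saddle $p$ of index $s$ such that $H(p)$ is not hyperbolic, some member of $\cH(p)$ has positive dimension, and every member of $\cH(p)$ is premaximal.
\end{mainthm}

Several earlier ideas enter the proofs. Propagating the local product structure along a connected set is the principle behind \cite{C,Fi,dL}. Fisher propagates it up to a tangency, and da Luz uses a pitchfork bifurcation. Robust non-hyperbolicity caused by a hyperbolic set of positive dimension goes back to Abraham and Smale \cite{AS} and Simon \cite{Si}, and Asaoka \cite{As} obtained $C^1$-robust tangencies from a normally expanded Plykin attractor. Theorem~\ref{main3} also relies on the results quoted in Section~\ref{s:gen}, notably those of Gourmelon and Wang.

\section{Preliminaries}\label{s:pre}

We refer to \cite{KH,HPS} for standard hyperbolic theory. We write $\cO(x)$ for the orbit of $x$, and say \emph{related} for homoclinically related. Put
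\[
W^s_\eps(x)=\{y:\dist(f^nx,f^ny)\le\eps\text{ for all }n\ge0\},
\]
let $W^s_\eps(C)=\bigcup_{x\in C}W^s_\eps(x)$, and define $W^u_\eps$ using $f^{-1}$. For nearby points of a hyperbolic set, $[x,y]$ is the unique point of $W^s_\eps(x)\cap W^u_\eps(y)$. A hyperbolic set is locally maximal if and only if it contains $[x,y]$ whenever $x,y$ are close enough points of it. A compact metric space has positive dimension if and only if it contains a non-trivial continuum.

\begin{theorem}[Anosov \cite{A}]\label{t:anosov}
Every zero-dimensional hyperbolic set is premaximal.
\end{theorem}

Given a hyperbolic set $K$, we fix a $C^1$-neighborhood of $f$ and constants $\eps,\delta>0$ with the following properties. For all $g$ in the neighborhood, $2\eps$ is an expansivity constant of $K_g$, the stable manifold theorem applies at scale $2\eps$, and
\begin{equation}\label{e:small}
x\in K_g,\quad y\in W^s_\eps(x),\quad \dist(x,y)<\delta\quad\Longrightarrow\quad y\in W^s_{\eps/2}(x).
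\end{equation}
A set of diameter less than $\delta$ is called \emph{small}.

The compact set $W^s_\eps(x)$ depends upper semicontinuously on $x$ and on the map, in the $C^0$ topology. Since $W^s_\eps(K)$ is forward invariant, this has the following consequence.
\begin{itemize}
\item[(S)] If $g=f$ on a given neighborhood of $W^s_\eps(K)$ and $g$ is $C^0$-close enough to $f$, then the sets $W^s_\eps(x)$, $x\in K$, are the same for $f$ and $g$.
\end{itemize}

For small $\alpha>0$, let $K^\alpha$ be the set of points that shadow $\alpha$-pseudo-orbits of $K$. This is the shadowing closure used in \cite{FPT}. Chain transitivity of $K$ always refers to chains inside $K$.

\begin{lemma}\label{l:thick}
If $K$ is a chain transitive hyperbolic set, then $K^\alpha\supset K$ is a transitive hyperbolic set with dense periodic points. It contains $[x,y]$ for all close enough $x,y\in K$. It is mixing if $K$ contains a fixed point.
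\end{lemma}

\begin{proof}
The space of pseudo-orbits of $K$ with jumps at most $\alpha$ is compact. Any two finite pieces can be joined by a chain, whose length can be any large number if $K$ has a fixed point. So the shift on this space is transitive, or mixing, and has dense periodic points. The shadowing map is a semiconjugacy onto $K^\alpha$, which is hyperbolic because it is close to $K$. The point $[x,y]$ shadows a pseudo-orbit with one jump.
\end{proof}

\begin{lemma}\label{l:basic}
Let $K\in\cH(p)$ and let $q$ be related to $p$.
\begin{enumerate}
\item[(a)] $K\subset H(p)$. For all $x\in K$ and $\eta>0$, there are transverse intersections of $W^u(\cO(q))$ with $W^s_\eta(x)$, and of $W^s(\cO(q))$ with $W^u_\eta(x)$.
\item[(b)] If $W^u(\cO(q))$ meets $W^s(x)$ transversally at $z$, with $x\in K$, then $K\cup\overline{\cO(z)}$ lies in a member of $\cH(p)$.
\item[(c)] If $H(p)$ is hyperbolic, it is locally maximal.
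\item[(d)] If $\dim K>0$, then $K$ lies in a member of $\cH(p)$ that contains a non-trivial continuum of $W^u_\eps(p)$ or of $W^s_\eps(p)$.
\item[(e)] If $K$ contains an unstable continuum and $\dim E^u=1$, then $K=H(p)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Shadow fine pseudo-orbits of $K$ that pass through $x$ and follow $\cO(p)$ in the far past, in the far future, or in both. The resulting intersections are transverse because they lie in $K^\alpha$. The inclination lemma lets us pass from $p$ to $q$.

(b) Add a transverse orbit going from $\cO(p)$ to $\cO(q)$. The union is hyperbolic and chain transitive, so Lemma~\ref{l:thick} applies.

(c) By (a), $H(p)^\alpha=H(p)$.

(d) Take a tiny non-trivial continuum $C\subset K$ and $x\in C$. The continua $[C,x]$ and $[x,C]$ lie in $K^\alpha$, and by expansivity they are not both trivial. After enlarging $K$, and possibly inverting $f$, we may thus assume that $C$ is unstable. By the proof of (a), $K^\alpha$ contains points $x'\in W^u(\cO(p))$ arbitrarily near $x$. After shrinking $C$ around $x$, the non-trivial continuum $[C,x']$ lies in a shadowing closure of $K^\alpha$. A backward iterate of it lies in $W^u_\eps(p)$.

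(e) The continuum is an arc, and by (a) it crosses $W^s(\cO(p))$. The inclination lemma gives $H(p)\subset\overline{W^u(\cO(p))}\subset K$.
\end{proof}

Both of our obstructions to premaximality come from the next lemma.

\begin{lemma}\label{l:prop}
Let $\Delta\supset K$ be a locally maximal hyperbolic set, $C\subset K$ a continuum, and $Z\subset\Delta$ a compact set such that $C\cup Z$ is small. Suppose that for each $z\in Z\cap W^s_\eps(C)$ there is $\eta>0$ with $\Delta\cap W^u_\eta(z)\subset Z$. Then $Z$ meets $W^s_\eps(x)$ either for all $x\in C$ or for none.
\end{lemma}

\begin{proof}
The set of $x\in C$ with $Z\cap W^s_\eps(x)\ne\emptyset$ is closed. We show that it is open. Let $z\in Z\cap W^s_\eps(x)$, and take a corresponding $\eta\le\eps$, small enough for the product structure of $\Delta$. Fix a large $n$. For $x'\in C$ near $x$, the product structure gives $z'\in\Delta$ with
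\[
f^n(z')\in W^s_\eta(f^nx')\cap W^u_\eta(f^nz),
\]
and $z'\to z$ as $x'\to x$. We have $z'\in W^u_\eta(z)$, so $z'\in Z$. The inequality $\dist(f^jz',f^jx')\le\eps$ holds for $j\ge n$ by construction. For $0\le j<n$ it holds by \eqref{e:small} and continuity. Hence $z'\in W^s_\eps(x')$.
\end{proof}

We shall also need to move an unstable disc while keeping the stable discs fixed.

\begin{lemma}\label{l:move}
Let $q$ be a saddle and $y\in W^u(\cO(q))\cap W^s_\eps(K)$, with $y\notin K$. There are $N\ge1$, a neighborhood $V$ of $y$, and a disc $D\subset V$ around $y$ in $W^u(\cO(q))$, with the following property. If $\psi$ is supported in $V$ and close to the identity, then $g=f\circ(f^{-N}\psi f^N)$ equals $f$ near $K\cup\cO(q)$ and has the same sets $W^s_\eps(x)$, $x\in K$. Moreover, the points of $f^{-N}(D)$ keep their backward orbits, and $g^N=\psi\circ f^N$ on $f^{-N}(D)$. In particular $\psi(D)\subset W^u(\cO(q),g)$.
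\end{lemma}

\begin{proof}
Since $\bigcap_{n\ge0}f^n(W^s_\eps(K))=K$, some $y'=f^{-N}(y)$ lies outside $W^s_\eps(K)$. This point is not periodic and is isolated in $\overline{\cO(y)}$. Take a closed ball $V'$ around $y'$ that misses $W^s_\eps(K)$, the rest of $\overline{\cO(y)}$, and its own first $N$ iterates. Put $V=f^N(V')$, and choose $D$ so that $f^{-j}(D)\cap V'=\emptyset$ for $j>N$. As $g=f$ outside $V'$, the assertions follow from (S).
\end{proof}

\section{Proof of Theorem \ref{main1}: tangencies of sets of positive dimension}\label{s:tang}

We first isolate a configuration that survives $C^1$ perturbations.

\begin{lemma}\label{l:fold}
Let $K\in\cH(p)$, let $C\subset K$ be a continuum, and let $D\subset W^u(\cO(p))$ be a compact disc of full dimension, with $C\cup D$ small. Suppose that
\begin{enumerate}
\item $\partial D\cap W^s_\eps(C)=\emptyset$;
\item $D$ meets $W^s_\eps(a)$ transversally at a point $z$, for some $a\in C$;
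\item $D\cap W^s_\eps(b)=\emptyset$ for some $b\in C$.
\end{enumerate}
Then the hyperbolic set $K\cup\cO(z)$ is robustly non-premaximal.
\end{lemma}

\begin{proof}
For $g$ near $f$, the three conditions hold for the continuations $C_g,a_g,b_g,z_g$ and a disc $D_g\subset W^u(\cO(p_g))$ near $D$. Suppose that a locally maximal hyperbolic set $\Delta$ contains $K_g$ and $z_g$. By (1), Lemma~\ref{l:prop} applies to $Z=\Delta\cap D_g$. This contradicts (2) and (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
By Lemma~\ref{l:basic}(d), after enlarging $K$ and possibly inverting $f$, there are unstable continua $C_n\subset K$ converging to $p$. Choose a tangency point $y\in W^s_\eps(p)$ very close to $p$. It does not belong to the hyperbolic set $K$. Take $V$ and $D$ from Lemma~\ref{l:move}, with $V\cup\{p\}$ small. We may now replace $D$ by its image under any $C^r$-small diffeomorphism supported in $V$. We do this in three steps.

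\emph{Step 1.} Near $y$, the discs $W^s_\eps(x)$ converge in the $C^1$ topology to $W^s_\eps(p)$ as $x\to p$ in $K$. Fix $x\in C_n$ with $n$ large. An affine map close to the identity, cut off inside $V$, makes $D$ meet $W^s_\eps(x)$ non-transversally at a point $y_1$.

\emph{Step 2.} Take a chart $(\xi,\zeta)$ centered at $y_1$ in which $W^s_\eps(x)=\{\zeta=0\}$. If $r=1$, first make $D$ coincide with its tangent space near $y_1$. We use cut-offs of the shears
\begin{equation}\label{e:shear}
(\xi,\zeta)\mapsto(\xi,\zeta+\sigma(\xi)).
\end{equation}
With a small linear $\sigma$ we arrange that the derivative of $\zeta|_D$ at $y_1$ has corank one. Let $e$ be a vector outside its image. Near $y_1$, the set $D\cap\zeta^{-1}(\R e)$ is a curve; let $t$ be a parameter on it vanishing at $y_1$. With a small quadratic $\sigma$, and possibly changing the sign of $e$, we get $\zeta=(ct^2+o(t^2))e$ on this curve, with $c>0$.

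Shrink $D$ so that $D\cap W^s_\eps(x)=\{y_1\}$. This intersection can be removed by an arbitrarily $C^r$-small diffeomorphism supported in any given neighborhood of $y_1$. Indeed, it suffices to flow for a short positive time along a vector field equal to $(0,e)$ near $y_1$.

\emph{Step 3.} Choose a non-trivial subcontinuum $C\subset C_n$ containing $x$, so small that $W^s_\eps(C)$ misses $\partial D$. Take $x'\in C\setminus\{x\}$. By expansivity, $W^s_\eps(x')$ and $W^s_\eps(x)$ are disjoint. If $D$ misses $W^s_\eps(x')$, put $a=x$ and $b=x'$. Otherwise remove the intersection $y_1$ by a perturbation supported away from $W^s_\eps(x')$, and put $a=x'$ and $b=x$. In both cases $D$ meets $W^s_\eps(a)$ at some point $z$ and misses $W^s_\eps(b)$. A last small linear shear makes the intersection at $z$ transverse.

By Lemma~\ref{l:fold}, the chain transitive set $K\cup\cO(z)$ is robustly non-premaximal. So is the transitive, or mixing, set containing it given by Lemma~\ref{l:thick}.

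If $f$ preserves a volume form, we use volume preserving charts. If it preserves a symplectic form, then $D$ and the stable discs are Lagrangian, and we use Darboux charts, symplectic affine maps, and gradients $\sigma$ in \eqref{e:shear}. Gradients suffice because the cokernel of the derivative of $\zeta|_D$ is then dual to its kernel. In both cases the perturbations are generated by divergence free, respectively Hamiltonian, vector fields on a ball, and these can be cut off within their class.
\end{proof}

\section{Plykin's attractor with contraction of area}\label{s:plykin}

The volume preserving examples need a planar attractor on which area is contracted. We follow the usual construction \cite[\S17.2]{KH}, keeping track of the Jacobian.

\begin{lemma}\label{l:plykin}
There is a $C^\infty$ diffeomorphism $P$ of $\R^2$ with a hyperbolic attracting set $R$ of index one such that:
\begin{enumerate}
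\item $P(w)=w/2$ for $|w|\ge2$, and all these points are attracted to $R$;
\item $0<\det DP^n<1$ on $R$ for all large $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
The automorphism $A=\left(\begin{smallmatrix}13&8\\8&5\end{smallmatrix}\right)$ of $\T^2$ fixes the four fixed points of $-I$. Near each of them write $A(x,y)=(\lambda x,y/\lambda)$, with $\lambda>1$. Take $0<r_0\ll r\ll1$. Let $\alpha:\R\to[0,1]$ be even, supported in $(-r,r)$, and equal to $1$ on $[-r/\lambda,r/\lambda]$. Let $\beta$ be odd and supported in $(-r,r)$, with
\[
\beta'>-1,\qquad \beta(r_0)=\lambda r_0,\qquad \beta'(y)\le0\ \text{ for }|y|\ge r_0 .
\]
Put $\Phi(x,y)=(x,y+\alpha(x)\beta(y))$ in the four charts, and $P=A\circ\Phi$.

The map $P^{-1}$ sends each box $\{|x|\le r,\ |y|\le r_0\}$ into its interior. Outside these boxes $DP$ is triangular, with one diagonal entry $\lambda$ and the other in $(0,1/\lambda]$. Remove four slightly larger smooth symmetric discs and take the quotient by $-I$, which commutes with $P$. We get an embedding $P$ of a four-holed sphere $S$ into its interior. Its Jacobian is at most $1$, and $R=\bigcap_{n\ge0}P^n(S)$ is hyperbolic.

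Since $S$ has boundary, it carries a vector field of negative divergence. Composing $P$ with a short time of its flow makes the Jacobian less than $1$ and keeps hyperbolicity. This gives (2) for any area form.

Each boundary curve of $S$ is sent to a parallel curve. Fill three of the holes and extend $P$ to an orientation preserving embedding of the unit disc $B$ into its interior, with $B\setminus P(B)\subset S$. Finally extend $P$ to the plane so that it sends $2B\setminus B$ onto $B\setminus P(B)$ and equals $w/2$ outside $2B$.
\end{proof}

\section{Proof of Theorem \ref{main2}: examples on every manifold}\label{s:all}

We treat the orientation preserving, volume preserving and symplectic classes together. We use a standard extension property.
\begin{itemize}
\item[(E)] An embedding of a compact convex body into $\R^d$, in one of these classes, extends to a compactly supported diffeomorphism of the same class, isotopic to the identity with compact support. A germ fixing a point has such an extension with arbitrarily small support.
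\end{itemize}
Indeed, rescaling joins the map to its linear part, and then to the identity, and one cuts off the vector field that generates this isotopy.

\begin{lemma}\label{l:model}
For $d$ and $s$ as in Theorem~\ref{main2}, each class contains a compactly supported diffeomorphism $F$ of $\R^d$, isotopic to the identity with compact support, with a fixed saddle $p$ of index $s$ that satisfies the hypotheses of Theorem~\ref{main1}.
\end{lemma}

\begin{proof}
Replace $P$ by a power. By the spectral decomposition, we may assume that it has a transitive attractor $K\subset R$ containing a fixed point $p$, and that $J=\det DP<1$ on $K$. The set $K$ contains the unstable curves of its points and has zero area. Hence $\dim K=1$, and there is a point $y^s\in W^s(p)\setminus K$.

In the first two classes we may assume $s\le d-2$, by taking inverses. On $\R^2\times\R\times\R^{d-3}$ put
\[
F_0(w,t,v)=\Bigl(P(w),\ \frac{t}{J(w)\det T},\ Tv\Bigr).
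\]
Here $T$ is diagonal, with $s-1$ entries slightly smaller than $1$ and the others slightly larger than $1$. This map preserves volume and expands $t$ over $K$. In the symplectic class, let $F_0$ be the cotangent lift of $P\times\frac12 I$ on $\R^2\times\R^{d/2-2}$. In all cases the plane $\R^2\times\{0\}$ is invariant, and $K$ is a hyperbolic set of index $s$ inside it.

Choose $y^u\in W^u(p)$ outside this plane. The compact set
\[
X=K\cup\{F_0^{-j}(y^u),\,F_0^{j}(y^s):j\ge1\}
\]
has dimension one, so it does not separate $\R^d$. Hence there is $\psi$ in our class, compactly supported in $\R^d\setminus X$, that sends $y^u$ to $y^s$ and sends $T_{y^u}W^u(p)$ to a space not transverse to $T_{y^s}W^s(p)$. Then $\psi\circ F_0$ equals $F_0$ near $K$ and has a homoclinic tangency at $y^s$. Apply (E) to its restriction to a large ball.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
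Close a recurrent orbit of $f$ by composing with a diffeomorphism of the class supported in a small ball. By (E), a second such modification makes the germ of the return map equal to the identity, or to a reflection if it reverses orientation. We obtain $f_1$, isotopic and $C^0$-close to $f$, a ball $B$ of small radius, and $k\ge1$, such that $B,\dots,f_1^{k-1}(B)$ are disjoint and $f_1^k$ is the identity on $B$. If $f$ is the identity we take $k=1$.

Conjugation by a homothety preserves each class, so we may assume that the map $F$ of Lemma~\ref{l:model} is supported in $B$. Theorem~\ref{main1}, applied to $f_1\circ F$ and the set $\bigcup_{i<k}f_1^i(K)$, gives $g$.
\end{proof}

\section{Proof of Theorem \ref{main3}: the generic criterion}\label{s:gen}

We use the following results.

\begin{theorem}[Gourmelon \cite{G}]\label{t:gour}
Suppose that $H(p)$ is non-trivial and has no dominated splitting $E^{cs}\oplus E^{cu}$ with $\dim E^{cs}$ equal to the index of $p$. Then $f$ is a $C^1$-limit of diffeomorphisms $g$ for which $p_g$ has a homoclinic tangency.
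\end{theorem}

\begin{theorem}\label{t:gen}
For $C^1$-generic $f$, the following statements, and their versions for $f^{-1}$, hold for every non-trivial homoclinic class $H(p)$.
\begin{enumerate}
\item Saddles of $H(p)$ with the same index are related. There are saddles in $H(p)$ with $d$ distinct Lyapunov exponents, arbitrarily close to those of $p$ \textup{(\cite{ABCDW}; see \cite[\S2.4]{CCGWY})}.
\item Let $E^{cs}\oplus E^{cu}$ be a dominated splitting on $H(p)$, with $\dim E^{cs}$ equal to the index of $p$. If $E^{cu}$ is not uniformly expanded, there are saddles related to $p$ whose least positive exponent is arbitrarily small \textup{(Wang \cite[Theorem A]{W})}.
\item If $H(p)$ has a dominated splitting $E^{cs}\oplus E^{cu}$ with $\dim E^{cs}=1$ and $E^{cu}$ uniformly expanded, then $H(p)$ is hyperbolic \textup{(\cite[\S2]{CP}, based on \cite{PS})}.
\end{enumerate}
\end{theorem}

Under domination there are no tangencies, so we need a second obstruction. We shall split a weak saddle into three, in such a way that the unstable manifold of the middle one, which has a different index, cuts through a continuum.

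Call a saddle $q$ of period $\tau$ \emph{$\chi$-weak} if $Df^\tau(q)$ has exactly one unstable eigenvalue of least modulus, counted with multiplicity, and this modulus is less than $e^{\chi\tau}$. Then $E^u(q)=E^c\oplus E^{uu}$ with $\dim E^c=1$, and the strong unstable manifold cuts $W^u(q)$ into two halves.

\begin{definition}
Let $K\in\cH(p)$ and let $q\notin K$ be a $\chi$-weak saddle related to $p$. A \emph{transversal} at $q$ consists of an unstable continuum $C\subset K$ and a compact submanifold $D\subset W^u(q)$ of full dimension, such that $C\cup D$ is small and each $W^s_\eps(x)$, $x\in C$, meets $D$ in exactly one point $h(x)$, transversally and away from $\partial D$. It \emph{straddles} $q$ if $h(C)$ meets both halves of $W^u(q)$.
\end{definition}

The map $h$ is continuous and injective. Transversals persist under $C^1$-small perturbations, and so does straddling. After such perturbations we keep the same letters for the map and for all continuations.

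\begin{lemma}\label{l:straddle}
Suppose that $K\in\cH(p)$ contains an unstable continuum, and that some $\chi$-weak saddle $q\notin K$ is related to $p$. After an arbitrarily $C^1$-small perturbation, some saddle with the same properties has a straddling transversal.
\end{lemma}

\begin{proof}
Perturb $f$ to be linear in charts along $\cO(q)$. Let $L=Df^\tau(q)$, and let $\mu$ be its eigenvalue on $E^c$. The coordinate $t$ along $E^c$ extends to a submersion $t:W^u(q)\to\R$ with $t\circ f^\tau=\mu t$.

By Lemma~\ref{l:basic}(a), after replacing $q$ by an iterate, there is a transversal $(C,D)$ at $q$. Since $q\notin K$, the set $h(C)$ misses $K$, and after shrinking $C$ and $D$ we can apply Lemma~\ref{l:move}. If $\psi(D)=D$, the perturbation given there replaces $t\circ h$ by $t\circ\psi^{-1}\circ h$. By moving one point of $h(C)$ and fixing another, we make $t\circ h$ non-constant.

Take a box $B=B^s\times B^u$ around $q$, a product of balls for adapted norms, on which $f^\tau=L$. Choose a multiple $N$ of $\tau$ with $D_0=f^{-N}(D)\subset\Int B^u$, and put $h_0=f^{-N}\circ h$. As $C$ is connected, there are $a,b,c\in C$ with $t(h_0b)<t(h_0c)<t(h_0a)$. By parts (b) and (a) of Lemma~\ref{l:basic}, the point $h_0(c)$ is a limit in $B^u$ of transverse homoclinic points of $\cO(q)$. Choose one of them, $w$, with
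\begin{equation}\label{e:between}
t(h_0b)<t(w)<t(h_0a).
\end{equation}
Let $T=f^k$ send $w$ into $\Int B^s$. We make a small perturbation near an intermediate point of this orbit, outside the linear region, so that $T$ is affine near $w$ and $DT(E^{uu})$ is transverse to $E^s\oplus E^c$. We keep the orbit of $w$, the inequalities \eqref{e:between}, and the transversality of $DT(E^u)$ to $E^s$.

For large $n$, the affine map $L^nT$ has a fixed point $q_n\to w$. It is the saddle that shadows the homoclinic loop. It is related to $q$, and it lies outside $K$ because its orbit passes near $q$. By the two transversality conditions, $L^nDT$ maps thin cones around $E^u$ and around $E^{uu}$ into much thinner ones. Hence it has invariant subspaces $E^{uu}_n\subset E^u_n$ converging to $E^{uu}\subset E^u$. On them it is conjugate to $L^n|_{E^{uu}}$ and $L^n|_{E^u}$ composed with isomorphisms that are bounded together with their inverses.

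Comparing determinants shows that the eigenvalue on $E^u_n/E^{uu}_n$ has modulus comparable to $|\mu|^n$. The eigenvalues on $E^{uu}_n$ are exponentially larger. Thus $q_n$ is $\chi$-weak for large $n$.

The disc $B_n=(q_n+E^u_n)\cap B$ is sent by $L^{-n}$ close to $T(w)$, and then by $T^{-1}$ into a tiny part of $B_n$. So $B_n\subset W^u(q_n)$, and the two halves of $W^u(q_n)$ meet $B_n$ on the two sides of $q_n+E^{uu}_n$. These affine spaces converge to $\{v\in E^u:t(v)=t(w)\}$. Let $D_n$ be the image under $f^N$ of the part of $B_n$ lying over $D_0$. For large $n$, $(C,D_n)$ is a transversal at $f^N(q_n)$, and it straddles by \eqref{e:between}.
\end{proof}

\begin{lemma}\label{l:pitch}
Suppose that a $\chi$-weak saddle $q$ has a straddling transversal $(C,D)$, with $\chi$ small. After a perturbation of $C^1$-size $O(\chi)$, some member of $\cH(p)$ is robustly non-premaximal. The implied constant depends only on $M$ and on a bound for $\|Df^{\pm1}\|$.
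\end{lemma}

\begin{proof}
By an arbitrarily small perturbation, make $f$ linear in exponential charts along $\cO(q)$. Now let $L=Df^{2\tau}(q)$, whose eigenvalue $\mu$ on $E^c$ is larger than $1$. Take $B$, $t$, $N$, $D_0$ and $h_0$ as in the previous proof, with $2\tau$ in place of $\tau$. Since $\cO(q)$ misses $W^s_\eps(K)$, we may shrink $D$ to a neighborhood of $h(C)$ that does not contain $q$. Fix $a,b\in C$ with $t(h_0b)<0<t(h_0a)$. Fix also a disc $\Sigma\subset W^u(\cO(p))\cap B$ that crosses $\Int B^s$ transversally at a point $y$.

\emph{Step 1: the bifurcation.} Choose $\kappa<\chi$ so that $e^{\kappa\tau}$ is larger than the modulus of the weak eigenvalue of $Df^\tau(q)$, and smaller than the moduli of its other unstable eigenvalues. Let $\beta$ be smooth, with $\beta(0)=1$, $\beta'<0$ on $[0,1)$ and $\beta=0$ on $[1,\infty)$. In the chart at each point of $\cO(q)$ put
\[
\phi(v)=\exp\bigl(-\kappa\beta(|v|^2/\rho^2)\bigr)\,v ,
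\]
and let $g=f\circ\phi$. Then $\phi$ is a diffeomorphism and $\|D\phi-I\|=O(\kappa)$, independently of $\rho$. For small $\rho$, the perturbation does not affect the sets $W^s_\eps(x)$, $x\in K$, the map $f^N$ on $D_0$, or the backward orbit of $\Sigma$.

On $B$, the map $G=g^{2\tau}$ has the form $G(v)=m(v)Lv$. The scalar function $m$ satisfies $e^{-2\tau\kappa}=m(0)\le m\le1$, and $m=1$ outside a ball of radius $O(\rho)$. So $G$ contracts the $E^s$-component, expands the $E^{uu}$-component in a suitable norm, and preserves the sign of $t$. Also $G^{-1}(B^u)\subset\Int B^u$ for small $\rho$.

On the line $E^c$ we have $t\,m'(t)>0$ wherever $t\ne0$ and $m<1$. Since $m(0)\mu<1<\mu$, the map $G$ has exactly three fixed points $q_-,q,q_+$ on this line, with $\pm t(q_\pm)>0$. Along the line, $q$ attracts and $q_\pm$ repel. On the quotient by $E^c$, the derivative at these points is $mL$. So all three are hyperbolic, the points $q_\pm$ have the index of $p$, and the index of $q$ has increased by one.

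Every full orbit in $B$ lies on $E^c$. Hence these three points are the only chain transitive sets of $G$ in $B$, and each backward orbit in $B^u$ converges to one of them. Near $q$ the quantity $|t|$ grows under $G^{-1}$. Therefore
\begin{equation}\label{e:halves}
B^u\cap\{\pm t>0\}\subset W^u(q_\pm).
\end{equation}
In particular $h(a)$ is a transverse intersection of $W^u(q_+)$ with $W^s(a)$, and $\Lambda=K\cup\overline{\cO(h(a))}$ is a hyperbolic set of $g$.

\emph{Step 2: $\Lambda$ is robustly non-premaximal.} Take a small closed ball $U^u\subset B^u\cap\{t<0\}$ around $q_-$ with $G^{-1}(U^u)\subset\Int U^u$. Put $U=B^s\times U^u$ and $V=B^s\times D_0$. Let $g'$ be $C^1$-close to $g$, and denote continuations by primes. Put $G'=(g')^{2\tau}$ and $X=\bigcap_{n\ge0}(G')^n(B)$.

As $g'\to g$, the set $X$ lies in arbitrarily small neighborhoods of $B^u$. So $(G')^{-1}(X)$ is a compact subset of $\Int B$, and
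\begin{equation}\label{e:trap}
(G')^{-1}(X\cap U)\subset X\cap U .
\end{equation}
Hausdorff limits of chain transitive sets are chain transitive, and hyperbolic fixed points are locally maximal. So $q'_-,q',q'_+$ are the only chain transitive sets of $G'$ in $B$, and every backward orbit in $X$ converges to one of them. Let $X_+\subset X$ consist of the points whose backward orbit converges to $q'_+$. By \eqref{e:trap}, these backward orbits avoid $U$.

Suppose that a locally maximal hyperbolic set $\Delta$ of $g'$ contains $\Lambda'$, and put
\[
Z=\Delta\cap (g')^N(X_+\cap V).
\]
We claim that $Z$ is compact. Let $v_n\in\Delta\cap X_+$ converge to $v\in\Delta\cap X$. The index is invariant and locally constant on $\Delta$, so the backward orbit of $v$ cannot converge to $q'$. If it converged to $q'_-$, then for large $n$ the backward orbit of $v_n$ would enter $U$. Hence $v\in X_+$, which proves the claim.

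The set $Z$ lies close to $D$, so $C'\cup Z$ is small. By upper semicontinuity, any $z\in Z\cap W^s_\eps(x')$, with $x\in C$, is close to $h(x)$, uniformly in $x$. Thus $(g')^{-N}(z)$ lies in $\Int V$, and its backward $G'$-orbit stays in a compact subset of $\Int B$. It follows that $\Delta\cap W^u_\eta(z)\subset Z$ for small $\eta$. So Lemma~\ref{l:prop} applies.

The continuation of $h(a)$ belongs to $Z\cap W^s_\eps(a')$. By \eqref{e:halves}, some backward $G$-iterate of $h_0(b)$ lies in $\Int U$. The same then holds for $G'$ and all points near $h_0(b)$, so $Z\cap W^s_\eps(b')=\emptyset$. This contradicts Lemma~\ref{l:prop}.

\emph{Step 3: transitivity.} The set $\Sigma\cap(E^s\oplus E^c)$ contains an arc $\gamma$, independent of $\rho$, that starts at $y$ and has $t>0$ elsewhere. There is $c>0$ such that $G=L$ on $\{t>c\rho\}$. Follow the forward $G$-orbits of points of $\gamma$ while they remain in $B$. Those that converge to $q$ form an open subset of $\gamma$ containing $y$, because $q$ is a sink in $E^s\oplus E^c$. Those that reach $\{t>c\rho\}$ form a disjoint open subset, which contains the other endpoint when $\rho$ is small.

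Some point of $\gamma$ belongs to neither subset. Its orbit stays in $B\cap\{0<t\le c\rho\}$, so it converges to $q_+$. Thus $W^u(\cO(p))$ meets $W^s(q_+)$. An arbitrarily small perturbation makes this intersection transverse and keeps the conclusion of Step 2. Adding its orbit to $\Lambda$ gives a chain transitive hyperbolic set, and Lemma~\ref{l:thick} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
Choose countably many open sets $\mathcal V_i\subset\Diff^1(M)$, each with a continuously varying saddle $p_i(g)$, so that every saddle of every diffeomorphism $g$ is some $p_i(g)$. Let $\mathcal U_i\subset\mathcal V_i$ be the set of $g$ for which $\cH(p_i(g))$ has a robustly non-premaximal member. It is open, so its boundary is nowhere dense. We consider the residual set of $f$ that satisfy Theorem~\ref{t:gen} and lie in none of these boundaries. Let $p=p_i(f)$.

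(1) Let $K\in\cH(p)$ contain an unstable continuum, and suppose that the second alternative fails. It suffices to prove that $f\in\overline{\mathcal U_i}$. If $H(p)$ has no dominated splitting of the index of $p$, this follows from Theorems~\ref{t:gour} and~\ref{main1}. Otherwise $E^{cu}$ is not uniformly expanded. By parts (2) and (1) of Theorem~\ref{t:gen}, there are $\chi$-weak saddles related to $p$ for every $\chi>0$. For small $\chi$ they lie outside the hyperbolic set $K$. Lemmas~\ref{l:straddle} and~\ref{l:pitch} then give $f\in\overline{\mathcal U_i}$. The same argument applies to $f^{-1}$.

(2) Clearly (a) implies (b). By Lemma~\ref{l:basic}(a),(c) and Theorem~\ref{t:anosov}, (c) implies (a). Assume (b), and suppose that a member of $\cH(p)$ has positive dimension. By Lemma~\ref{l:basic}(d), after possibly inverting $f$, some member contains an unstable continuum. If $p$ has index $d-1$, then $H(p)$ is hyperbolic by Lemma~\ref{l:basic}(e). If $p$ has index $1$, then $H(p)$ is hyperbolic by (1) and Theorem~\ref{t:gen}(3).
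\end{proof}

\section{Proof of Theorem \ref{main4}: the criterion fails for the other indices}\label{s:ex}

We start with $d=4$ and $s=2$. The example is modelled on a disconnected polynomial Julia set in which every non-trivial component is eventually mapped onto one invariant circle. The loss of hyperbolicity is placed away from that circle.

\subsection*{The construction}
Identify $\R^4$ with $\mathbb C^2$, and let $\D=\{|z|\le20\}$ and $\D'=\{|w|\le21\}$. Let $P$ be as in Lemma~\ref{l:plykin}. Put $b=\sup\|DP\|$, fix $\ell>1000(1+b)$, and let
\[
A_0=\{2/3\le|z|\le2\},\qquad A_1=\{|z-3|\le8/\ell\},\qquad A=A_0\cup A_1 .
\]
Choose a smooth map $Q:\D\to\Int\D$ such that $Q(z)=z^2$ near $\{|z|\le2\}$, $Q(z)=3+\ell(z-3)$ near $A_1$, and $|Q|\ge4$ outside these two discs. Let $\theta$ be a bump function, equal to $1$ near $A$, supported where $Q$ is holomorphic with $Q'\ne0$. Put
\[
F_0(z,w)=\bigl(Q(z)-\eta(1-\theta(z))w,\ z+\eta\,\theta(z)w/Q'(z)\bigr).
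\]
The linear map $(v_1,v_2)\mapsto v_1-DQ\,v_2$ vanishes on the tangent space of the graph $\{(Q(z),z)\}$, and it sends $\partial_wF_0$ to $-\eta I$. By the tubular neighborhood theorem, for small $\eta>0$ the map $F_0$ embeds $\D\times\D'$ into its interior. It preserves orientation.

Let $\varphi_0(w)=3+\eta w/\ell$. Modify $P$ radially outside $\{|w|\le2\}$, keeping the derivative there of norm at most $1/2$, so that it equals $\eta w/\ell$ far away. After rescaling and translating, we get a diffeomorphism $\varphi$ with $\|D\varphi\|\le b$ that equals $\varphi_0$ on $\{|w-3|\ge1\}$. All points of this region are attracted to a copy of $R$.

The diffeomorphism $\varphi_0^{-1}\varphi$ is isotopic to the identity with support in $\Int\D'$. So there is a diffeomorphism $\Psi(z,w)=(z,\psi_z(w))$ of $\D\times\D'$ with $\psi_z=\mathrm{id}$ near $A_0$ and $\psi_z=\varphi_0^{-1}\varphi$ near $A_1$. The embedding $F=F_0\circ\Psi$ satisfies
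\begin{equation}\label{e:F}
F(z,w)=\begin{cases}(z^2,\ z+\eta w/(2z)),&z\in A_0,\\ (3+\ell(z-3),\ z-3+\varphi(w)),&z\in A_1.\end{cases}
\end{equation}
By (E), it extends to a diffeomorphism of any four-manifold, isotopic to the identity.

From now on $g$ is any diffeomorphism $C^1$-close to $F$. Let $Y$ and $K$ be its maximal invariant sets in $A\times\D'$ and $A_0\times\D'$, respectively. The set $K$ is the continuation of a solenoid, so it is a transitive hyperbolic set of index $2$ and dimension one. Let $p$ be its fixed point. An orbit in $\D\times\D'$ whose first coordinate leaves $\Int A$ never returns to $A\times\D'$. Hence
\[
H(p)\subset Y\subset\Int(A\times\D').
\]

Call a pair of points, or a vector, \emph{horizontal} if $|\Delta w|\le2|\Delta z|$. From \eqref{e:F}, for small $\eta$ and $g$ close to $F$, we get the following property.
\begin{itemize}
\item[(H)] If a pair in $A\times\D'$ is horizontal and $|\Delta z|\le1/10$, then its image satisfies $|\Delta z'|\ge\frac65|\Delta z|$ and $|\Delta w'|\le|\Delta z'|$.
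\end{itemize}
In particular $Y$ has a dominated splitting $E^{cs}\oplus E^u$, where $E^u$ is two-dimensional, uniformly expanded, and strictly inside the horizontal cone.

\begin{lemma}
The class $H(p)$ is not hyperbolic.
\end{lemma}

\begin{proof}
For $F$, the disc $\{3\}\times\D'$ is normally expanded and is mapped into its interior by $\varphi$. The manifold $W^u(p)$ contains a horizontal graph over $A_1$, close to $w=\sqrt z$, which crosses this disc in the basin of $R$. The disc persists for $g$ by \cite{HPS}. So there is $y\in W^u(p)$ whose forward orbit stays near $\{3\}\times\D'$ and converges to a hyperbolic set of index $1$.

By (H), some iterate of any neighborhood of $y$ in $W^u(p)$ contains a horizontal graph over $\{|z-3|\le7\}$. This graph crosses $W^s(p)$, which contains a disc $C^1$-close to $\{1\}\times\D'$. Thus $y\in H(p)$. The two limit sets of $y$ have different indices, so $H(p)$ is not hyperbolic.
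\end{proof}

\subsection*{Continua in hyperbolic subsets}
Call a continuum $C\subset Y$ \emph{transient} if there is $k\in\Z$ such that
\[
g^n(C)\subset A_0\times\D'\ \text{ for }n>k,\qquad \diam g^{k-j}(C)\le(5/6)^j\ \text{ for }j\ge0 .
\]
The point of the next lemma is that these bounds do not depend on the hyperbolic set.

\begin{lemma}\label{l:trans}
Let $Y'\subset Y$ be a hyperbolic set of index $2$. Every non-trivial continuum of $Y'$ either lies in $K$ or is transient.
\end{lemma}

\begin{proof}
We first consider a continuum $C\subset Y'\cap(A_1\times\D')$ and show that
\begin{equation}\label{e:diam}
\diam g^{-j}(C)\le(5/6)^j\qquad(j\ge0).
\end{equation}
Let $C_j$ be the projection of $g^{-j}(C)$ to the $z$-plane. We have $\diam C_j\le1/20$ by induction on $j$. This is clear if $C_j\subset A_1$. If $C_j\subset A_0$ had larger diameter, it would contain two points at distance exactly $1/20$. Their squares are at distance at least $6/100$ and are very close to $C_{j-1}$, a contradiction.

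Choose $\eps<1/20$ so that the local unstable manifolds of $Y'$ of size $\eps$ are horizontal and the $\eps$-neighborhood of $Y$ lies in $A\times\D'$. Choose $\nu>0$ so that brackets of $\nu$-close points of $Y'$ are defined. By compactness there is $m$ such that any two points of any continuum of $Y'$ are joined in it by a $\nu$-chain with at most $m$ steps.

Let $x,y\in C$ and $n\ge j$. Join $g^{-n}x$ to $g^{-n}y$ by such a chain $(x_i)$ in $g^{-n}(C)$, and put $v_i=[x_i,x_{i+1}]$. The pair $(v_i,x_{i+1})$ is horizontal, and its iterates up to time $n$ have $|\Delta z|\le1/10$. By (H), at time $n-j$ its two points are at distance at most $(5/6)^j$. The distance between $g^{n-j}v_i$ and $g^{n-j}x_i$ tends to $0$ as $n\to\infty$. Summing over $i$ and letting $n\to\infty$ gives
\[
\dist(g^{-j}x,g^{-j}y)\le m(5/6)^j .
\]
So $y\in W^u(x)$, and the pair $(g^{-j}x,g^{-j}y)$ is horizontal for large $j$. By (H) it is horizontal for all $j\ge0$, and \eqref{e:diam} follows.

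Now let $C\subset Y'$ be any non-trivial continuum not contained in $K$. Each iterate of $C$ lies over $A_0$ or over $A_1$, and at least one lies over $A_1$. If this happened at arbitrarily large times, \eqref{e:diam} would force $C$ to be a point. So there is a last such time $k$, and $C$ is transient.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main4}]
For $d=4$ it remains to show that each $\Lambda\in\cH(p)$ is premaximal. Let $\widehat\Lambda\subset Y$ be the closure of the union of $\Lambda$, $K$, and all transient continua that meet $\Lambda$.

We claim that $\widehat\Lambda$ is hyperbolic. There are $n_0$ and a neighborhood $W$ of $\Lambda\cup K$ in $Y$ on which $\|Dg^{n_0}|_{E^{cs}}\|<1/2$. Let $C$ be a transient continuum meeting $\Lambda$. For $j$ larger than a constant independent of $C$, the set $g^{k-j}(C)$ is close to $\Lambda$ and $g^{k+j}(C)$ is close to $K$. So the orbits of points of $C$ spend a uniformly bounded number of iterates outside $W$. Therefore $E^{cs}$ is contracted along them with uniform constants. The estimate passes to the closure, which proves the claim.

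Take an open neighborhood $U$ of $\widehat\Lambda$ such that $Y'=\bigcap_{n\in\Z}g^n(\overline U)$ is a hyperbolic subset of $Y$ of index $2$. By Lemma~\ref{l:trans}, every component of $Y'$ that meets $\Lambda$ lies in $\widehat\Lambda$, and so misses $\partial U$. Since $Y'$ is compact, it has an open and closed subset $Y_1$ with $\Lambda\subset Y_1\subset U$. Write $Y_1=Y'\cap V$ with $V\subset U$ open. Then
\[
\bigcap_{n\in\Z}g^n(V)=\bigcap_{n\in\Z}g^n(Y_1)
\]
is compact. It is a locally maximal hyperbolic set containing $\Lambda$.

Now let $d>4$, and regard $F$ as a diffeomorphism of $S^4$. On a ball $B\subset\R^{d-4}$ take a Morse gradient flow that points inward on $\partial B$ and has a singularity at $0$ of stable dimension $s-2$. Let $T$ be its time-$t$ map, with $t$ so large that $S^4\times\{0\}$ is normally hyperbolic for $F\times T$. Embed $S^4\times B$ in $M$. The map $F\times T$ is isotopic to the inclusion, so it extends to a diffeomorphism of $M$.

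By \cite{HPS}, every nearby $g$ has a locally maximal, normally hyperbolic four-sphere, on which it is $C^1$-conjugate to a small perturbation of $F$. The filtration given by the Morse function keeps the homoclinic orbits of $p$ near this sphere, hence inside it. Hyperbolicity and local maximality of subsets of the sphere are the same in the sphere and in $M$. The result therefore follows from the case $d=4$.
\end{proof}

\end{document}
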